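\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm,geometry}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BDO}{BDO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
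\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{qn}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Products of Toeplitz operators on polyanalytic Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on every polyanalytic Fock space the Toeplitz operators with bounded symbols generate the algebra of band-dominated operators. This answers a question of Hagger. Sums of a fixed number of products of two Toeplitz operators are already dense, and on the true polyanalytic spaces one such product is enough. We deduce a Bauer--Isralowitz theorem for the polyanalytic Toeplitz algebra. These results hold in every dimension and for $1<p<\infty$. For $p=2$ we also show that sums can always be avoided: every band-dominated operator is a norm limit of finite products of Toeplitz operators.
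\end{abstract}

\section{Introduction}

Let $\mathrm{d}\mu(z)=\pi^{-d}e^{-|z|^2}\,\mathrm{d}z$ on $\C^d$ and let $\Fc^2\subseteq L^2(\C^d,\mu)$ be the Fock space of entire functions. For $d=1$, the solutions $g\in L^2(\C,\mu)$ of $\partial^n g/\partial\bar z^n=0$ form the polyanalytic Fock space $\Fc^2_n$. By a theorem of Vasilevski \cite{Va}, it splits into the true polyanalytic Fock spaces $\Fc^2_{(1)},\ldots,\Fc^2_{(n)}$. Each of these is a copy of $\Fc^2$, and together the $\Fc^2_{(k)}$, $k\in\N$, fill up $L^2(\C,\mu)$.

We will use this decomposition in the following form. Write $z\bar w:=\sum_i z_i\bar w_i$ and define
\[(W_zg)(w):=g(w-z)e^{w\bar z-\frac12|z|^2},\qquad u_k(w):=\frac{\bar w^k}{\sqrt{k!}},\qquad l_{z,k}:=W_zu_k\]
for $z\in\C^d$ and $k\in\N_0^d$. The $u_k$ are an orthonormal basis of the antianalytic Fock space $\overline{\Fc^2}$, and $(W_z1)\otimes u_k\mapsto l_{z,k}$ extends to a unitary identification
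\begin{equation}\label{eq:tensor}
\Fc^2\otimes\overline{\Fc^2}\cong L^2(\C^d,\mu).
\end{equation}
For $d=1$ see \cite{Va} and \cite[Sections 1 and 4]{Ha}; the general case follows by taking tensor products.

Throughout, $J\subset\N_0^d$ is a finite non-empty set with $m$ elements, and $P$ is the orthogonal projection onto $\Fc^2_J:=\bigoplus_{k\in J}\Fc^2\otimes u_k$. The true polyanalytic spaces are those with $m=1$. For $d=1$ we have
\[\Fc^2_{(k)}=\Fc^2_{\set{k-1}}\qquad\text{and}\qquad\Fc^2_n=\Fc^2_{\set{0,\ldots,n-1}}.\]
For $1<p<\infty$ let $L^p:=L^p(\C^d,\pi^{-d}e^{-p|z|^2/2}\,\mathrm{d}z)$. The projection $P$ is bounded on $L^p$ (see Lemma \ref{lem:matrices}) and we put $\Fc^p_J:=PL^p$. The Toeplitz operator with symbol $f\in L^\infty(\C^d)$ is
\[T_f\colon\Fc^p_J\to\Fc^p_J,\qquad T_fg=P(fg).\]
All symbols in this paper are bounded. The Toeplitz algebra $\Tc^p_J$ is the norm closed algebra generated by the $T_f$. It is contained in the algebra $\Ac^p_J$ of band-dominated operators, whose definition is recalled in Section \ref{sec:properties}.

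The analytic case $J=\set{0}$ is well understood. Engli\v{s} \cite{En} showed that the Berezin transform detects the compactness of finite sums of products of Toeplitz operators. Bauer and Isralowitz \cite{BaIs} then identified the compact operators as the elements of the Toeplitz algebra whose Berezin transform tends to zero. Xia \cite{Xia} discovered that the Toeplitz operators are dense in the algebra they generate, and Fulsche \cite{Fu} extended this to $p\neq2$ using Werner's quantum harmonic analysis \cite{We}. The equality with the band-dominated operators is proved in \cite{BaFu} for $p=2$ and in \cite{Ha21} for general $p$.

For $\Fc^2_{(k)}$ and $\Fc^2_n$, Hagger \cite[Theorems 14 and 16]{Ha} characterized compactness by limit operators and by a matrix valued Berezin transform. His theorems use the band-dominated operators in place of the Toeplitz algebra, and he asked whether the two algebras agree \cite[Question 33]{Ha}. Fulsche and Hagger \cite{FuHa} later showed that the band-dominated operators on these spaces are exactly those on which the shifts act norm continuously, and they described the kernel of $f\mapsto T_f$ on $\Fc^2_{(k)}$. This kernel comes from the zeros of Laguerre polynomials, which also obstruct the Tauberian argument of the analytic case; see \cite{LuSk}. On $\Fc^2_n$ there is a further difficulty, as one scalar symbol has to account for $n^2$ operator entries. To the best of our knowledge, the question has remained open.

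We answer it affirmatively for all $d$, $p$ and $J$. More precisely, Theorem \ref{thm:main} states that
\[\Ac^p_J=\Tc^p_J=\overline{\set{T_{f_1}T_{g_1}+\ldots+T_{f_{m^2}}T_{g_{m^2}}:f_i,g_i\in L^\infty(\C^d)}}.\]
The number of factors is optimal unless $J=\set{0}$. The idea is to take characters of very high frequency for the $g_i$. This moves the problem away from the zeros of the Laguerre polynomials and at the same time separates the matrix entries. What remains is a division of Fourier transforms, as in the proof of Wiener's Tauberian theorem. The resulting Bauer--Isralowitz theorem is Theorem \ref{thm:compact}. In Theorem \ref{thm:products} we remove the sums for $p=2$ at the price of more factors: the finite products $T_{f_1}\cdots T_{f_N}$ are dense in $\Ac^2_J$.

\section{Properties of $W_z$ and $V_z$}\label{sec:properties}

We write $\Lc(X)$ for the bounded operators on $X$ and $M_f$ for multiplication by $f$, and we abbreviate $M_{\1_K}$ to $\1_K$. The inner product $\ip{\cdot}{\cdot}$ of $L^2$ also serves as the pairing of $L^p$ with its dual $L^{p'}$.

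\begin{defn}
An operator $S\in\Lc(L^p)$ is a band operator if there is an $r\geq0$ such that $\1_KS\1_{K'}=0$ whenever $\dist(K,K')>r$. The norm closure of the band operators is denoted by $\BDO^p$, and
\[\Ac^p_J:=\set{T\in\Lc(\Fc^p_J):TP\in\BDO^p}.\]
\end{defn}

The set $\BDO^p$ is a Banach algebra and $\BDO^2$ is a $C^*$-algebra \cite[Theorem 3.7]{HaSe}. Identify $\C^d$ with $\mathbb{R}^{2d}$ and tile it by the cubes $Q_\lambda:=\lambda+[-\frac\ell2,\frac\ell2)^{2d}$, $\lambda\in\ell\Z^{2d}$, where $\ell>0$. Splitting $S\in\Lc(L^p)$ into its block diagonals gives
\begin{equation}\label{eq:diagonals}
\norm{S}\leq\sum_{\nu\in\ell\Z^{2d}}\sup_{\lambda}\norm{\1_{Q_{\lambda+\nu}}S\1_{Q_\lambda}}.
\end{equation}

Besides the Weyl operators $W_z$ we need the operators and characters
\[(V_\xi g)(w):=g(w+\xi)e^{-\xi\bar w-\frac12|\xi|^2},\qquad\chi_\xi(w):=e^{2i\Imag(w\bar\xi)}.\]
Both $W_z$ and $V_\xi$ are band operators and surjective isometries of every $L^p$. Direct computation shows that $W_zV_\xi=V_\xi W_z$, that $W_{-z}M_fW_z=M_{f(\cdot+z)}$ and that
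\begin{equation}\label{eq:relations}
W_zW_w=e^{-i\Imag(z\bar w)}W_{z+w},\qquad V_\xi V_\eta=e^{i\Imag(\xi\bar\eta)}V_{\xi+\eta},\qquad W_\xi V_\xi=M_{\chi_\xi}.
\end{equation}
In \eqref{eq:tensor}, $W_z$ acts on the first factor. The operator $V_\xi$ acts on the second, as the complex conjugate of $W_{-\xi}$. Expanding $V_\xi u_k$ in powers of $\bar w$, we get
\begin{equation}\label{eq:G}
D_{jk}(\xi):=\ip{V_\xi u_k}{u_j}=e^{-\frac12|\xi|^2}G_{jk}(\xi),\qquad G_{jk}(\xi):=\sqrt{j!\,k!}\sum_{i\leq j,k}\frac{(-\xi)^{j-i}\bar\xi^{\,k-i}}{i!\,(j-i)!\,(k-i)!}.
\end{equation}
The term of highest degree in $G_{jk}$ is $(-\xi)^j\bar\xi^k/\sqrt{j!\,k!}$. On the diagonal we have $G_{kk}(\xi)=\prod_iL_{k_i}(|\xi_i|^2)$ with the Laguerre polynomials $L_n$. We write $D(\xi)$ and $G(\xi)$ for the matrices with indices $j,k\in J$.

Let $E_{jk}$ be the operator on $L^2$ with $E_{jk}l_{z,i}=\delta_{ik}l_{z,j}$. The orthogonality relations for the Weyl operators \cite[Chapter 1]{Fo} read
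\begin{equation}\label{eq:E}
E_{jk}=\frac1{\pi^d}\int_{\C^d}\overline{D_{jk}(\eta)}\,V_\eta\,\mathrm{d}\eta.
\end{equation}
We identify a matrix $C\in\C^{J\times J}$ with the operator $\sum_{j,k\in J}C_{jk}E_{jk}$. It commutes with every $W_z$, and the identity matrix corresponds to $P$.

\begin{lem}\label{lem:matrices}
We have $E_{jk}\in\BDO^p$, and $\norm{(V_\xi-I)P}+\norm{P(V_\xi-I)}\to0$ as $\xi\to0$. If $K\subset\C^d$ is bounded, then $\1_KP$ and $P\1_K$ are compact on $L^p$.
\end{lem}

\begin{proof}
The function $D_{jk}$ is integrable, and restricting the integral \eqref{eq:E} to a ball produces a band operator. This proves the first claim. By \eqref{eq:relations}, multiplying \eqref{eq:E} by $V_\xi$ from either side translates and modulates $\overline{D_{jk}}$. Both operations are continuous in the $L^1$-norm, which gives the second claim. Finally, \eqref{eq:E} shows that $\1_KP$ and $P\1_K$ are Hilbert--Schmidt for $p=2$. They are bounded for all $p$, hence compact by interpolation.
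\end{proof}

In particular, $\Ac^p_J$ is a closed algebra containing the Toeplitz operators, the Weyl operators and the matrices. From \eqref{eq:relations} we also obtain
\begin{equation}\label{eq:character}
T_{\chi_\xi}=W_\xi D(\xi).
\end{equation}
On $\Fc^2$ this formula goes back to Berger and Coburn \cite{BeCo}; compare \cite{FuHa} for $\Fc^2_{(k)}$.

Let $\alpha_z(T):=W_zTW_{-z}$. For integrable $\phi$ we define the strong integral
\[\phi*T:=\int_{\C^d}\phi(z)\alpha_z(T)\,\mathrm{d}z,\]
which satisfies $\norm{\phi*T}\leq\norm{\phi}_1\norm{T}$. The Fourier transform is normalized by $\chi_\zeta*\phi=\hat\phi(\zeta)\chi_\zeta$, and $\Dc$ denotes the set of Schwartz functions $\phi$ for which $\hat\phi$ has compact support. For $\Fc^2_{(k)}$ and $\Fc^2_n$ the continuity in the next lemma is known from \cite{FuHa}.

\begin{lem}\label{lem:continuity}
Let $T\in\Ac^p_J$. Then $z\mapsto\alpha_z(T)$ is norm continuous and $\inf_{\phi\in\Dc}\norm{T-\phi*T}=0$.
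\end{lem}

\begin{proof}
Let $B$ be a band operator and apply \eqref{eq:diagonals} to $[M_{\chi_\xi},B]$. Only finitely many $\nu$ contribute. In the block belonging to $\lambda$ we may replace $\chi_\xi$ by $\chi_\xi-\chi_\xi(\lambda)$. Since $\chi_\xi$ has Lipschitz constant $2|\xi|$, we get $\norm{[M_{\chi_\xi},B]}=O(|\xi|)$. By approximation, $\norm{[M_{\chi_\xi},S]}\to0$ as $\xi\to0$ for all $S\in\BDO^p$. For $S:=TP=PSP$ we have
\[[W_\xi,S]=M_{\chi_\xi}(V_{-\xi}-I)PS+[M_{\chi_\xi},S]-SP(V_{-\xi}-I)M_{\chi_\xi},\]
which tends to $0$ by Lemma \ref{lem:matrices}. This proves the continuity. For the second claim take $\phi\in\Dc$ with integral $1$ and use the approximate identity $\delta^{-2d}\phi(\cdot/\delta)$, $\delta\to0$.
\end{proof}

\section{Products of two Toeplitz operators}\label{sec:two}

We will verify operator identities by means of the transform introduced in \cite[Definition 15]{Ha}.

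\begin{defn}
For $T\in\Lc(\Fc^p_J)$ let $\Bc(T)\colon\C^d\to\C^{J\times J}$ be given by $\Bc(T)_{jk}(z):=\ip{Tl_{z,k}}{l_{z,j}}$.
\end{defn}

The function $\Bc(T)$ is continuous and bounded by a constant multiple of $\norm{T}$. For matrices $C,C'$ we have
\begin{equation}\label{eq:rules}
\Bc(CTC')=C\Bc(T)C',\qquad\Bc(\phi*T)=\phi*\Bc(T),\qquad\Bc(W_\zeta)=e^{-\frac12|\zeta|^2}\chi_\zeta I.
\end{equation}
Moreover, $\Bc$ is injective. Indeed, $e^{\frac12(|z|^2+|w|^2)}\ip{Tl_{w,k}}{l_{z,j}}$ is entire in $(z,\bar w)$ and thus determined by its values for $w=z$. For continuous $g$ with compact support,
\[Pg=\frac1{\pi^d}\sum_{k\in J}\int_{\C^d}\ip{g}{l_{z,k}}l_{z,k}\,\mathrm{d}z\]
is a Bochner integral in every $L^p$. So the $l_{z,k}$ span a dense subspace of both $\Fc^p_J$ and $\Fc^{p'}_J$, and the injectivity follows.

\begin{lem}\label{lem:convolution}
For every $\xi\in\C^d$ there is a matrix valued Schwartz function $\Phi_\xi$ such that
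\[\Bc(T_{h\chi_{-\xi}}W_\xi)=h*\Phi_\xi\qquad\text{and}\qquad\Bc(T_{h\chi_{-\xi}}T_{\chi_\xi})=(h*\Phi_\xi)D(\xi)\]
for all $h\in L^\infty(\C^d)$. It satisfies $\hat\Phi_\xi(\zeta)=c_\xi(\zeta)G(\zeta-\xi)$, where $c_\xi$ is a smooth scalar function without zeros.
\end{lem}

\begin{proof}
By \eqref{eq:relations} we have $T_{h\chi_{-\xi}}W_\xi=PM_hV_{-\xi}$ on $\Fc^p_J$. Hence
\[\Bc(T_{h\chi_{-\xi}}W_\xi)_{jk}(z)=\int_{\C^d}h(z+w)(V_{-\xi}u_k)(w)\overline{u_j(w)}\,\mathrm{d}\mu(w),\]
which is the convolution of $h$ with a Schwartz function. The second formula follows from \eqref{eq:character} and \eqref{eq:rules}. Taking $h=\chi_\zeta$ and $z=0$ gives
\[\hat\Phi_\xi(\zeta)=\Bc(W_{\zeta-\xi}W_\xi)(0)\,D(\zeta-\xi)=e^{-i\Imag(\zeta\bar\xi)-\frac12|\zeta|^2-\frac12|\zeta-\xi|^2}G(\zeta-\xi).\qedhere\]
\end{proof}

The following lemma is the reason why two factors suffice. We put
\[s:=\max_{k\in J}|k|\qquad\text{and}\qquad q(\eta):=\sum_{k\in J,\,|k|=s}\frac{|\eta^k|^2}{k!}.\]

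\begin{lem}\label{lem:basis}
For every $r>0$ there are $\xi_1,\ldots,\xi_{m^2}\in\C^d$ such that the matrices $G(\zeta-\xi_i)G(\xi_i)$, $i=1,\ldots,m^2$, form a basis of $\C^{J\times J}$ whenever $|\zeta|\leq r$.
\end{lem}

\begin{proof}
Fix $\eta\in\C^d$ and $j,k\in J$. Inserting the leading terms of \eqref{eq:G}, we obtain
\begin{equation}\label{eq:leading}
\lim_{t\to\infty}t^{-|j|-|k|-2s}\sum_{n\in J}G_{jn}(\zeta-t\eta)G_{nk}(t\eta)=q(\eta)\frac{\eta^j\bar\eta^k}{\sqrt{j!\,k!}}
\end{equation}
uniformly for $|\zeta|\leq r$. The right-hand sides are distinct monomials multiplied by the non-zero polynomial $q$, so they are $m^2$ linearly independent functions of $\eta$. We can therefore choose points $\eta_1,\ldots,\eta_{m^2}$ at which their values form an invertible $m^2\times m^2$ matrix.

Now consider the $m^2\times m^2$ matrix whose $i$-th column lists the entries of $G(\zeta-t\eta_i)G(t\eta_i)$. After rescaling its rows as in \eqref{eq:leading}, it converges to this invertible matrix, uniformly for $|\zeta|\leq r$. Thus $\xi_i:=t\eta_i$ works for large $t$.
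\end{proof}

\begin{prop}\label{prop:exact}
Let $\phi\in\Dc$. There are $\xi_1,\ldots,\xi_{m^2}\in\C^d$ and $\psi^i_{jk}\in\Dc$ such that every $T\in\Lc(\Fc^p_J)$ satisfies
\[\phi*T=\sum_{i=1}^{m^2}T_{f_i}T_{\chi_{\xi_i}},\qquad\text{where}\quad f_i:=\chi_{-\xi_i}\sum_{j,k\in J}\psi^i_{jk}*\Bc(T)_{jk}.\]
\end{prop}

\begin{proof}
Choose $r$ such that $\hat\phi$ is supported in $\set{|\zeta|<r}$ and take the $\xi_i$ from Lemma \ref{lem:basis}. By Lemma \ref{lem:convolution}, the matrices $\hat\Phi_{\xi_i}(\zeta)D(\xi_i)$ form a basis of $\C^{J\times J}$ for $|\zeta|\leq r$, and they depend smoothly on $\zeta$. Cramer's rule yields smooth compactly supported functions $\hat\psi^i_{jk}$ with
\[\sum_i\hat\psi^i_{jk}(\zeta)\hat\Phi_{\xi_i}(\zeta)D(\xi_i)=\hat\phi(\zeta)E_{jk}\qquad(\zeta\in\C^d).\]
This means $\sum_i(\psi^i_{jk}*\Phi_{\xi_i})D(\xi_i)=\phi E_{jk}$. The $f_i$ are bounded, and Lemma \ref{lem:convolution} gives
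\[\Bc\Big(\sum_iT_{f_i}T_{\chi_{\xi_i}}\Big)=\sum_{j,k}\Bc(T)_{jk}*\sum_i(\psi^i_{jk}*\Phi_{\xi_i})D(\xi_i)=\phi*\Bc(T)=\Bc(\phi*T).\]
The claim follows because $\Bc$ is injective.
\end{proof}

\begin{thm}\label{thm:main}
Let $d\in\N$, $1<p<\infty$ and let $J\subset\N_0^d$ have $m$ elements. Then
\[\Ac^p_J=\Tc^p_J=\overline{\Big\{\sum_{i=1}^{m^2}T_{f_i}T_{\chi_{\xi_i}}:f_i\in L^\infty(\C^d),\ \xi_i\in\C^d\Big\}}.\]
In particular, on a true polyanalytic Fock space every band-dominated operator is a norm limit of products $T_fT_g$.
\end{thm}

\begin{proof}
The third set is contained in the second, and the second in the first. By Lemma \ref{lem:continuity} and Proposition \ref{prop:exact}, the first is contained in the third.
\end{proof}

For $J=\set{0}$ we have $G=1$, so one may take $\xi_1=0$ and recovers the theorem of Xia and Fulsche. This is the only case in which one factor is enough. For $d=1$ and $p=2$ the obstructions are essentially known; see \cite{FuHa,LuSk} and compare \cite[Section 6]{BMR}.

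\begin{prop}\label{prop:sharp}
\begin{itemize}
\item[(a)] The number $m^2$ in Theorem \ref{thm:main} cannot be lowered.
\item[(b)] If $J\neq\set{0}$, then the Toeplitz operators are not dense in $\Ac^p_J$.
\end{itemize}
\end{prop}

\begin{proof}
Let $B_n$ be balls of radius $n$ and write $[\,\cdot\,]_n$ for the mean over $B_n$. For bounded $h$ and integrable $\Phi$, dominated convergence shows
\begin{equation}\label{eq:means}
[h*\Phi]_n-[h]_n\hat\Phi(0)\to0\qquad(n\to\infty).
\end{equation}

(a) Choose disjoint non-empty open cones $U_{jk}\subseteq\C^d$, $j,k\in J$, and let $T:=\sum_{j,k}T_{\1_{U_{jk}}}E_{jk}\in\Ac^p_J$. Assume that $\|T-\sum_{i=1}^NT_{f_i}T_{\chi_{\xi_i}}\|<\epsilon$. Given $j,k$, place $B_n$ such that the concentric ball of radius $2n$ lies in $U_{jk}$. As $\hat\Phi_0(0)=I$, we have $[\Bc(T)]_n\to E_{jk}$. By Lemma \ref{lem:convolution} and \eqref{eq:means}, $E_{jk}$ is therefore within $c\epsilon$ of the span of the $N$ matrices $\hat\Phi_{\xi_i}(0)D(\xi_i)$, where $c$ depends only on $p$ and $J$. This holds for all $j,k$, which forces $N\geq m^2$ if $\epsilon$ is small.

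(b) For $m\geq2$ this follows from (a) since $T_{\chi_0}=I$. If $J=\set{k}$ with $k\neq0$, then $G_{kk}$ has a zero $\zeta$, so $\hat\Phi_0(\zeta)=0$. Applying \eqref{eq:means} to $h\chi_{-\zeta}$ and $\Phi_0\chi_{-\zeta}$, we find $[\chi_{-\zeta}\Bc(T_h)]_n\to0$ for every symbol $h$. But $\chi_{-\zeta}\Bc(W_\zeta)$ is a non-zero constant. So $W_\zeta$ is not a limit of Toeplitz operators.
\end{proof}

\section{Compact and Fredholm operators}\label{sec:compact}

We use the following special case of \cite[Theorem 4.11, Corollary 4.24 and Theorem 4.38]{HaSe}; see also \cite[Section 3]{Ha}. Suppose that $P\in\BDO^p$ is a projection that commutes with all $W_z$, and that $\1_KP$ and $P\1_K$ are compact for compact $K$. Then every band-dominated operator $T$ on $PL^p$ has strong limits $T_x:=\lim_{z\to x}W_{-z}TW_z$ at the points $x\in\beta\C^d\setminus\C^d$ of the Stone--\v{C}ech boundary. Such a $T$ is Fredholm exactly when all these limit operators are invertible. An operator on $PL^p$ is compact exactly when it is band-dominated and its limit operators vanish.

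\begin{thm}\label{thm:compact}
Let $1<p<\infty$. For $T\in\Lc(\Fc^p_J)$ the following are equivalent:
\begin{itemize}
\item[(i)] $T$ is compact.
\item[(ii)] $T\in\Tc^p_J$ and $T_x=0$ for all $x\in\beta\C^d\setminus\C^d$.
\item[(iii)] $T\in\Tc^p_J$ and $\Bc(T)(z)\to0$ as $|z|\to\infty$.
\end{itemize}
Moreover, $T\in\Tc^p_J$ is Fredholm if and only if all its limit operators are invertible.
\end{thm}

\begin{proof}
The quoted results apply by Lemma \ref{lem:matrices}. Together with Theorem \ref{thm:main} they give the Fredholm criterion and the equivalence of (i) and (ii). As $\Bc(T)(z)\to\Bc(T_x)(0)$ for $z\to x$, (ii) implies (iii).

Assume (iii) and let $\phi\in\Dc$. The symbols $f_i$ in Proposition \ref{prop:exact} then vanish at infinity. By Lemma \ref{lem:matrices}, the $T_{f_i}$ are compact, and so is $\phi*T$. Lemma \ref{lem:continuity} yields (i).
\end{proof}

One might hope that inside the Toeplitz algebra a scalar transform is enough. However, by Theorem \ref{thm:main} this algebra contains all matrices $C$. They are shift invariant, and not compact unless $C=0$. Hence fewer than $m^2$ functions $z\mapsto\tau_i(W_{-z}TW_z)$, with linear functionals $\tau_i$, can never detect compactness in $\Tc^p_J$. The standard Berezin transform, defined by the normalized reproducing kernels, does detect the compactness of a single Toeplitz operator on $\Fc^2_{(k)}$ \cite{FuHa}. It already fails for two factors, so Engli\v{s}' theorem does not extend literally.

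\begin{prop}
Let $d=1$ and $n\geq2$. On both $\Fc^2_{(n)}$ and $\Fc^2_n$ there is an invertible product $T_fT_g$ whose standard Berezin transform is identically zero.
\end{prop}

\begin{proof}
By \eqref{eq:E} we have $(E_{jk}g)(0)=\ip{g}{G_{jk}}$. So the reproducing kernel at $0$ is $\kappa:=\tr G$, and $C\kappa=\tr(CG)$ for every matrix $C$. The normalized kernel at $z$ is $m^{-1/2}W_z\kappa$. The standard Berezin transform of $W_\zeta C$ is thus
\[m^{-1}\chi_\zeta(z)(W_\zeta C\kappa)(0)=m^{-1}\chi_\zeta(z)\tr(CD(-\zeta)).\]
By \eqref{eq:character}, the transform of $T_{\chi_\xi}T_{\chi_\eta}$ vanishes if
\[b(\xi,\eta):=\tr\big(G(\xi)G(\eta)G(-\xi-\eta)\big)=0.\]
The product is invertible if $G(\xi)$ and $G(\eta)$ are.

On $\Fc^2_{(n)}$ choose a zero $\zeta$ of $L_{n-1}(|\cdot|^2)$, a large $\xi$, and $\eta:=\zeta-\xi$. On $\Fc^2_n$, formula \eqref{eq:G} writes $G(\xi)$ as a product of two unipotent triangular matrices, so it is always invertible. For real $\xi,\eta$ the polynomial $b$ is real and $b(0,0)=n$. Its term of highest degree in $\xi$ is $L_{n-1}(\eta^2)\xi^{4(n-1)}/((n-1)!)^2$. Since $L_{n-1}$ changes sign on $(0,\infty)$, $b$ takes negative values and therefore has a zero.
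\end{proof}

\section{Products without sums}\label{sec:products}

In this section $p=2$. We identify $\Ac:=\Ac^2_J$ with the $C^*$-algebra $P\BDO^2P$, whose unit is $P$. Let $\Sc\subseteq\Ac$ be the norm closure of the set of finite products of Toeplitz operators, which is a closed semigroup. Let $\Gc$ be the identity component of the invertible group of $\Ac$, that is, the set of finite products of exponentials.

\begin{lem}\label{lem:group}
We have $\Gc\subseteq\Sc$.
\end{lem}

\begin{proof}
Let $\mathfrak g:=\set{X\in\Ac:e^{\lambda X}\in\Sc\text{ for all }\lambda\in\C}$. This set is closed, and the Lie product formulas
\[e^{X+Y}=\lim_{N\to\infty}\big(e^{X/N}e^{Y/N}\big)^N,\qquad e^{[X,Y]}=\lim_{N\to\infty}\big(e^{X/N}e^{Y/N}e^{-X/N}e^{-Y/N}\big)^{N^2}\]
show that it is a Lie algebra. It contains $T_f$ and $T_f^2$ for every symbol $f$ because
\[e^{\lambda T_f}=\lim_{N\to\infty}(T_{1+\lambda f/N})^N,\qquad e^{-\lambda^2T_f^2}=\lim_{N\to\infty}(T_{1+\lambda f/N}T_{1-\lambda f/N})^{N^2}.\]
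Hence it contains $2T_fT_g=T_{f+g}^2-T_f^2-T_g^2+[T_f,T_g]$. Theorem \ref{thm:main} now gives $\mathfrak g=\Ac$.
\end{proof}

The group $\Gc$ is not dense, for instance because $\Ac$ contains Fredholm operators of non-zero index. To reach the remaining operators, we show that at high frequencies the Toeplitz operators fill one corner of $\Ac$. Let $\theta:=(1,\ldots,1)\in\C^d$. Let $\Pi\in\C^{J\times J}$ be the orthogonal projection onto the span of the vector with entries $1/\sqrt{k!}$ for $|k|=s$ and $0$ for $|k|<s$.

\begin{lem}\label{lem:corner}
Let $A\in\Pi\Ac\Pi$. The distance from $AW_{t\theta}$ to the set of Toeplitz operators tends to $0$ as $t\to\pm\infty$.
\end{lem}

\begin{proof}
As $\Pi$ has rank one, $\Bc(A)=a\Pi$ for a scalar function $a$. The operator $A_0:=\sum_{j,k\in J}E_{jk}AE_{kj}$ then satisfies $\Bc(A_0)=aI$. By \eqref{eq:G},
\[\frac{(-1)^s}{q(\theta)t^{2s}}G(\zeta-t\theta)\to\Pi\qquad(t\to\pm\infty)\]
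coefficientwise as polynomials in $\zeta,\bar\zeta$. Fix $\phi\in\Dc$ and define $\psi_t\in\Dc$ by
\[\hat\psi_t:=\frac{(-1)^s\hat\phi}{q(\theta)t^{2s}c_{t\theta}}.\]
Then $\Theta_t:=\psi_t*\Phi_{t\theta}\to\phi\Pi$ in the Schwartz space. For $f_t:=(a*\psi_t)\chi_{-t\theta}$, Lemma \ref{lem:convolution} gives $\Bc(T_{f_t}W_{t\theta})=a*\Theta_t$. By \eqref{eq:rules} and the injectivity of $\Bc$,
\[T_{f_t}W_{t\theta}=\sum_{j,k\in J}\big((\Theta_t)_{jk}*A_0\big)E_{jk}\longrightarrow(\phi*A_0)\Pi=\phi*A\]
in norm. Thus $\norm{AW_{-t\theta}-T_{f_t}}\to\norm{A-\phi*A}$, which is arbitrarily small by Lemma \ref{lem:continuity}.
\end{proof}

Next we cut $\C^d$ into large cubes separated by corridors, a familiar device in the theory of band-dominated operators. On the cubes an operator is close to a direct sum of finite matrices, and these can be made invertible. The corridors are so thin that two copies of what is left fit into the corner $\Pi\Ac\Pi$. We will use two elementary facts.
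\begin{itemize}
\item[(F1)] Let $S\in\BDO^2$. If $\Omega$ is a union of sets $K_\gamma$ with mutual distances at least $w$, then
\[\Big\|\1_\Omega S\1_\Omega-\sum_\gamma\1_{K_\gamma}S\1_{K_\gamma}\Big\|=o(1)\qquad(w\to\infty).\]
Likewise, $\norm{\1_KS\1_{K'}}=o(1)$ if $\dist(K,K')\geq w$. Both estimates are uniform in the sets, since the expressions vanish for a band operator once $w$ is large.
\item[(F2)] If $A,B$ are projections in a $C^*$-algebra and $ABA\geq cA$ for some $c>0$, then $BA(ABA)^{-1/2}$ is a partial isometry in that algebra with initial projection $A$ and final projection below $B$. The inverse is taken on the range of $A$.
\end{itemize}
All projections below are orthogonal. Given a lattice $\Gamma$, an operator is called $\Gamma$-periodic if it commutes with $W_\gamma$ for all $\gamma\in\Gamma$. The $\Gamma$-periodic operators in $\BDO^2$ form a $C^*$-algebra.

\begin{lem}\label{lem:cubes}
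Let $T\in\Ac$ and $\epsilon>0$. There are $L>0$, a projection $F\in\Ac$ and an $L\Z^{2d}$-periodic partial isometry $v\in\Pi\Ac\Pi$ such that:
\begin{itemize}
\item[(a)] $FTF$ is within $\epsilon$ of the identity component of the invertible group of $F\Ac F$.
\item[(b)] $v^2=0$ and $v^*v=U(P-F)U^*$ for some unitary $U\in\Gc$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: Two auxiliary projections.} Choose a compactly supported unit vector $g\in L^2$ with $\Pi g\neq0$. Let $\Lambda:=\ell\Z^{2d}$, with $\ell$ so large that $g$ is supported in $Q_0$. Let $\omega$ be the projection onto the closed span of the orthonormal vectors $W_\lambda g$, $\lambda\in\Lambda$. By (F1), $\omega\Pi\omega-\norm{\Pi g}^2\omega\to0$ as $\ell\to\infty$. We fix a large $\ell$. Then (F2) provides a $\Lambda$-periodic $S\in\BDO^2$ with
\[S^*S=\omega,\qquad SS^*\leq\Pi.\]

For a finite rank projection $\rho_0\leq\1_{Q_0}$ put $\rho:=\sum_{\lambda\in\Lambda}\alpha_\lambda(\rho_0)$. By \eqref{eq:diagonals},
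\[\norm{(I-\rho)P}\leq\sum_{\nu\in\Lambda}\min\set{\norm{(\1_{Q_0}-\rho_0)P},\norm{\1_{Q_\nu}P\1_{Q_0}}},\]
where $I$ is the identity on $L^2$. The second entry of the minimum is summable by \eqref{eq:E}. The first can be made arbitrarily small because $\1_{Q_0}P$ is compact. We fix $\rho_0$ with $\norm{(I-\rho)P}^2\leq\frac14$ and denote its rank by $r$.

\emph{Step 2: The projection $F$.} Let $w,L\in\ell\N$ with $L>4w$, and let $\Gamma:=L\Z^{2d}$. We will first choose $w$ and then $L$. The symbol $o(1)$ refers to $w\to\infty$ and is uniform in $L$. Take concentric cubes $K_0\supset K_1\supset K_2$ with side lengths $L$, $L-2w$ and $L-4w$, each a union of cubes $Q_\lambda$. Put
\[\Omega:=K_1+\Gamma,\qquad\Omega':=K_2+\Gamma,\qquad\Delta:=\sum_{\gamma\in\Gamma}\alpha_\gamma(\1_{K_1}P\1_{K_1}).\]
The spectral projection of $\Delta$ for $[\frac14,1]$ has the form $\sigma=\sum_\gamma\sigma_\gamma$, where $\sigma_\gamma=\alpha_\gamma(\sigma_0)$ and $\sigma_0\leq\1_{K_1}$ has finite rank. By (F1),
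\begin{equation}\label{eq:Delta}
\norm{\1_\Omega P\1_\Omega-\Delta}=o(1).
\end{equation}
So $\sigma P\sigma\geq\frac18\sigma$ for large $w$. We define $R:=P\sigma(\sigma P\sigma)^{-1/2}$ and $F:=RR^*\in\Ac$.

Let $\Mc\subset\BDO^2$ be the algebra of bounded direct sums $\bigoplus_\gamma X_\gamma$ with $X_\gamma\in\Lc(\ran\sigma_\gamma)$. By (F1), \eqref{eq:Delta} and the continuity of the functional calculus on $[\frac18,1]$, the operator $R^*TR$ differs by $o(1)$ from
\[X:=(\sigma\Delta\sigma)^{-1/2}\Big(\sum_\gamma\sigma_\gamma T\sigma_\gamma\Big)(\sigma\Delta\sigma)^{-1/2}\in\Mc.\]
As the blocks are finite matrices, $X=e^{iH}|X|$ for a self-adjoint $H\in\Mc$. Hence $X$ is the limit as $\delta\downarrow0$ of $e^{iH}(|X|+\delta\sigma)$, which is a product of two exponentials in $\Mc$. The map $Y\mapsto RYR^*$ is a unital $*$-homomorphism from $\Mc$ to $F\Ac F$, and $FTF=R(R^*TR)R^*$. This proves (a) for large $w$.

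\emph{Step 3: The partial isometry $v$.} Let $F':=P-F$. Since $F$ projects onto the range of $P\sigma$, we have $\sigma F'=0$. Using \eqref{eq:Delta} and (F1), we get
\[\norm{\1_\Omega F'}^2\leq\norm{(\1_\Omega-\sigma)P(\1_\Omega-\sigma)}\leq\tfrac14+o(1),\qquad\norm{\1_{\Omega^c}S\1_{\Omega'}}=o(1).\]
We now fix $w$ such that, for all $L$, (a) holds and
\begin{equation}\label{eq:fixed}
\norm{\1_\Omega F'}^2\leq\tfrac13,\qquad\norm{\1_{\Omega^c}S\1_{\Omega'}}\leq\tfrac14.
\end{equation}
Let $\rho':=\rho\1_{\Omega^c}$. From $I=\rho'+\1_\Omega+\1_{\Omega^c}(I-\rho)$ we obtain $F'\rho'F'\geq(1-\frac13-\frac14)F'$. By (F2) there is a $\Gamma$-periodic $S_0\in\BDO^2$ with $S_0^*S_0=F'$ and $S_0S_0^*\leq\rho'$.

The projections $\rho'\1_{K_0}$ and $\omega\1_{K_2}$ have ranks
\[r\ell^{-2d}\big(L^{2d}-(L-2w)^{2d}\big)\qquad\text{and}\qquad\ell^{-2d}(L-4w)^{2d},\]
respectively. Fix $L$ so large that the second rank is at least twice the first. Embed two orthogonal copies of the first range into the second and extend periodically. This gives $\Gamma$-periodic band operators $S_1,S_2$ with $S_i^*S_j=\delta_{ij}\rho'$ and $S_iS_i^*\leq\omega\1_{\Omega'}$. The operators $v_i:=SS_iS_0$ satisfy
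\[v_i=\Pi v_iF'\in\Ac,\qquad v_i^*v_j=\delta_{ij}F'\qquad(i,j=1,2).\]
So $v:=v_2v_1^*\in\Pi\Ac\Pi$ is a $\Gamma$-periodic partial isometry with $v^2=0$ and $v^*v=v_1v_1^*$.

By \eqref{eq:fixed},
\[\norm{F'v_1}\leq\norm{F'\1_\Omega}+\norm{\1_{\Omega^c}S\1_{\Omega'}}<1.\]
For $0\leq t\leq\frac\pi2$, the operator $x_t:=(\cos t)F'+(\sin t)v_1$ satisfies $x_t^*x_t\geq(1-\norm{F'v_1})F'$. Therefore $x_t(x_t^*x_t)^{-1}x_t^*$, with the inverse taken in $F'\Ac F'$, is a continuous path of projections in $\Ac$ from $F'$ to $v_1v_1^*$. Homotopic projections are conjugate by a unitary in the identity component \cite[Proposition 2.2.6]{RLL}. This proves (b).
\end{proof}

\begin{thm}\label{thm:products}
For every finite non-empty $J\subset\N_0^d$,
\[\Ac^2_J=\overline{\set{T_{f_1}T_{f_2}\cdots T_{f_N}:N\in\N,\ f_1,\ldots,f_N\in L^\infty(\C^d)}}.\]
\end{thm}

\begin{proof}
Let $T\in\Ac$ and $\epsilon>0$. Take $L$, $F$, $v$ and $U$ from Lemma \ref{lem:cubes} and let $F':=P-F$. After changing the corner $FTF$ by at most $\epsilon$, we may assume that $X:=FTF$ lies in the identity component of the invertible group of $F\Ac F$. It suffices to show that the modified $T$ belongs to $\Sc$. Block elimination gives
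\[T=(P+F'TX^{-1})(X+F')(P+Y')(P+X^{-1}TF'),\]
where $Y':=F'(T-TX^{-1}T-P)F'$. The first and the last factor are unipotent, so they lie in $\Gc$, and so does $X+F'$. By Lemma \ref{lem:group} it remains to prove $P+Y\in\Sc$ for $Y:=UY'U^*$. Note that $Y=v^*vYv^*v$.

For $t\in L\N$ the operator $W_{t\theta}$ commutes with $v$. Thus $v_t:=vW_{t\theta}$ satisfies $v_t^2=0$, $v_t^*v_t=v^*v$ and $Yv_t=v_t^*Y=0$. Multiplying out, we find
\[P+Y=(P+Yv_t^*)\,(P+v_t-Yv_t^*)\,(P-v_t).\]
The outer factors are unipotent, hence in $\Gc$, and their norms are bounded independently of $t$. The middle factor equals $T_1+vW_{t\theta}-Yv^*W_{-t\theta}$ with $v,Yv^*\in\Pi\Ac\Pi$. By Lemma \ref{lem:corner}, its distance to the set of Toeplitz operators tends to $0$ as $t\to\infty$. Therefore $P+Y\in\Sc$.
\end{proof}

\section{Remarks and open problems}

For $m=1$ the picture is complete: products of two Toeplitz operators are dense for all $1<p<\infty$, and one factor suffices only in the analytic case. For $m\geq2$ two points are not settled here. The first is that the lower bound in Proposition \ref{prop:sharp}(a) uses that the second factors have characters as symbols, while the proof of Theorem \ref{thm:products} gives no bound on the number of factors.

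\begin{qn}
What is the smallest $N$ such that the sums $\sum_{i=1}^NT_{f_i}T_{g_i}$ with arbitrary bounded symbols are dense in the Toeplitz algebra of $\Fc^2_n$? We know that $N\leq n^2$, but we have not ruled out $N=1$.
\end{qn}

The second point is that Lemma \ref{lem:cubes} relies on Hilbert space methods, whereas the proofs of Lemmas \ref{lem:group} and \ref{lem:corner} work for all $1<p<\infty$.

\begin{qn}
Does Theorem \ref{thm:products} hold on $\Fc^p_J$ for $p\neq2$ and $m\geq2$?
\end{qn}

\end{document}
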